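\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\tv}{\mathsf{TV}}
\newcommand{\supp}{\mathrm{supp}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Pufferfish Privacy and Mutual Information:\\ A Short Proof of Their Relative Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuradha and Goldfeld compared pufferfish privacy (PP) with its mutual information variant (MI PP) in a theorem whose proof draws on several separate results from information theory. We give a short proof that uses none of those results. Mutual information is written as an integral against the difference between a joint law and the product of its marginals, and all the upper bounds in the theorem follow from three choices of integrand. The remaining implication needs only a two-point prior. One term of the original statement is false as printed, because of a factor $1/2$ that belongs to a different normalization of total variation. We give a counterexample and prove the optimal replacement for this term. All other assertions are proved with the same or better constants.
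\end{abstract}

\section{Introduction}

A privacy guarantee may control every event that an adversary could observe, or only the information gained on average. Differential privacy (DP) \cite{DMNS} and its generalization, pufferfish privacy (PP) \cite{KM}, are of the first kind. Constraints on mutual information are of the second kind, and are often easier to analyze. Cuff and Yu \cite{CY} showed how to convert between the two in the case of DP. The main theorem of Nuradha and Goldfeld \cite[Theorem~1]{NG} extends these conversions to PP. This work gives an elementary proof of that theorem.

\subsection{Pufferfish Privacy}

Suppose that a clinic releases a noisy summary $M(X)$ of its records $X$. The number of patients $w(X)$ is known, while the most frequent diagnosis $g(X)$ should stay secret. PP asks that, for each value of $w(X)$, changing the value of $g(X)$ has little effect on the law of the release. Mutual information PP (MI PP) asks that $\sI\big(g(X);M(X)\big|w(X)\big)$ be small.

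The theorem of \cite{NG} makes three claims. Pure PP implies MI PP. If all priors are allowed, MI PP implies approximate PP. Finally, approximate PP implies MI PP when the secret or the output has a finite alphabet, or when the densities are suitably bounded.

\subsection{Contributions}

We derive all the upper bounds on mutual information from one observation. Let $P$ be the joint law of the secret and the output, let $Q$ be the product of its marginals, and put $L=dP/dQ$. The mutual information equals $\int\varphi(L)\,d(P-Q)$, where $\varphi(t)=t\log t/(t-1)$. Privacy makes $P-Q$ small in total variation (TV). Moreover, both marginals of $P-Q$ vanish, so functions of a single coordinate can be subtracted from the integrand at no cost. Each bound then takes a few lines. The table compares the ingredients of the two proofs.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Claim & Ingredients in \cite{NG} & Here\\
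\hline
Finite alphabets & entropy continuity, via \cite[Lemma~3]{CY} & integrand $\varphi(L)-L/T$\\
Bounded likelihood ratios & reverse Pinsker inequality \cite{Sason}, convexity of divergence & integrand $\varphi(L)-\varphi(r)$\\
Bounded density range & entropy difference bound \cite[Corollary~12]{Xu} & integrand $\log(p_a/\ell)$\\
Pure PP $\Rightarrow$ MI PP & monotonicity of R\'enyi divergences, convexity & special case of the second row\\
MI PP $\Rightarrow$ approximate PP & redundancy-capacity theorem, Pinsker's inequality & two-point prior, as in \cite{CY}\\
\hline
\end{tabular}
\end{center}

The proof invokes no outside result beyond basic measure theory and calculus. It also yields the quadratic constant $\epsilon^2/2$ in the first claim, for which the R\'enyi argument in \cite{NG} needs an additional estimate.

The likelihood-ratio term of \cite[Theorem~1]{NG} cannot be proved as printed, since it is false (Proposition~\ref{prop:sharp}). We prove a bound that implies this term with its factor $1/2$ removed, and show that no factor below $1$ is valid. The rest of the theorem is obtained in full.

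\subsection{Related Work}

The function $\varphi$ comes from the reverse Pinsker inequalities of Verd\'u \cite{Verdu}, Sason \cite{Sason}, and Sason and Verd\'u \cite{SV}, which bound relative entropy by TV distance using its monotonicity. Refinements with a $\chi^2$ term also appear in \cite{SV}. Binette \cite{Binette} gave a short proof of the optimal inequality for general $f$-divergences. Applied to pairs of conditional output laws, these results offer the shortest earlier route we know to the pure PP and likelihood-ratio claims. That route does not reach the finite-alphabet claim, where the pairwise divergences may be infinite. Recent pairwise bounds for approximate local DP \cite{NGH} likewise assume that output probabilities are bounded below.

Finite-alphabet bounds of the same order as ours go back to Csisz\'ar \cite{Csiszar}; see also \cite{Zhang}. They are usually derived from continuity of entropy. The density-range bound, and the idea of proving it through the range of the log-density, are due to Xu \cite{Xu}. The conversion of $(\epsilon,\delta)$ into a TV bound and the use of two-point priors are due to Cuff and Yu \cite[Property~3 and Lemma~2]{CY}. Controlling the spread of a likelihood ratio, rather than its size, recalls the bounded-range condition of \cite{DR}.

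Our contribution is to work with the joint law throughout, so that one argument covers all the upper bounds. To our knowledge, the optimal constant in Lemma~\ref{lem:main}(b) and the correction to \cite{NG} are new.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and definitions. Section~\ref{sec:main} states the theorem and compares its constants with those of \cite{NG}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusion} concludes.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}

All spaces are Polish, all functions are measurable, and logarithms are natural. We write $\cP(\cX)$ for the set of probability measures on $\cX$, $a\wedge b$ for $\min\{a,b\}$, and $\mathsf{h}_b$ for the binary entropy function. As in \cite{NG}, $\|P-Q\|_\tv=\sup_{\cA}|P(\cA)-Q(\cA)|$. Define
\[
\varphi(t)=\frac{t\log t}{t-1},\qquad \varphi(0)=0,\quad \varphi(1)=1,\quad\varphi(\infty)=\infty .
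\]

\subsection{Pufferfish Privacy}

The structured framework of \cite{NG} consists of finite sets $\cG$ and $\cW$ of private and public functions on the database space $\cX^{n\times k}$, a collection of protected pairs $g\sim w$, and a class of priors $\Theta\subseteq\cP(\cX^{n\times k})$. A mechanism $M$ is a Markov kernel from $\cX^{n\times k}$ to $\cY$. For $X\sim P_X\in\Theta$ and $g\sim w$, let $P_{a,c}$ be the regular conditional law of $M(X)$ given $g(X)=a$ and $w(X)=c$.

\begin{definition}[Structured PP]\label{def:pp}
The mechanism $M$ is $(\epsilon,\delta)$-PP if, for every $P_X\in\Theta$, every $g\sim w$, and almost every $(a,b,c)$,
\begin{equation}\label{eq:pp}
P_{a,c}(\cA)\le e^\epsilon P_{b,c}(\cA)+\delta\qquad\text{for all measurable }\cA\subseteq\cY .
\end{equation}
Here $c$ has the law of $w(X)$, and $a,b$ are independent draws from the law of $g(X)$ given $w(X)=c$. The case $\delta=0$ is called $\epsilon$-PP.
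\end{definition}

\begin{definition}[MI PP]
The mechanism $M$ is $\eta$-MI PP if $\sI\big(g(X);M(X)\big|w(X)\big)\le\eta$ for every $P_X\in\Theta$ and every $g\sim w$.
\end{definition}

\begin{remark}[Null secret events]
In \cite{NG}, inequality \eqref{eq:pp} is stated for secret events of positive probability and then applied to conditional laws. Definition~\ref{def:pp} makes this reading explicit, and it implies the inequality for events of positive probability. The two readings agree when $\big(g(X),w(X)\big)$ is discrete. They also agree when $\Theta=\cP(\cX^{n\times k})$, because two-point priors give \eqref{eq:pp} for individual databases, which can then be averaged. In general the conditional reading is necessary. If $X$ is uniform on $[0,1]$, $w$ is constant, and $g(x)=M(x)=x$, then every secret event is null, yet the mutual information is infinite.
\end{remark}

\section{Pufferfish Privacy and Mutual Information}\label{sec:main}

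\subsection{Relative Strength}

Three parameters enter the theorem. The first is the alphabet size
\[
N=\sup_{P_X\in\Theta}\big|\supp\big(M(X)\big)\big|\wedge\max_{g\in\cG}|\mathrm{Im}(g)| .
\]
The other two are defined when the joint density $f(y,a,c)$ of $\big(M(X),g(X),w(X)\big)$ and the conditional density $f(y|a,c)$ exist. With $y$ ranging over $\supp\big(M(X)\big)$, and ignoring ratios $0/0$, set\footnote{The statement in \cite{NG} gives $\ell_{a,c}$ the subscript of the conditional density but the arguments of the joint one. Its proof uses the joint density for both $u_{a,c}$ and $\ell_{a,c}$, and we do the same.}
\[
\alpha_{a,b,c}^{-1}=\sup_y\frac{f(y|a,c)}{f(y|b,c)},\qquad
\beta_{a,b,c}=\inf_y\frac{f(y|a,c)}{f(y|b,c)},\qquad
u_{a,c}=\sup_y f(y,a,c),\qquad \ell_{a,c}=\inf_y f(y,a,c).
\]
Let $R=\sup\alpha_{a,b,c}^{-1}$ and $\Gamma=\sup u_{a,c}/\ell_{a,c}$, where the suprema run over $P_X\in\Theta$, $g\sim w$, and $a,b,c$.

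\begin{theorem}[Relative strength]\label{thm:main}
Let $\epsilon>0$ and $\delta\in[0,1]$. Put $\epsilon''=\epsilon\wedge\frac12\epsilon^2$ and $\delta'=1-2(1-\delta)/(e^\epsilon+1)$.
\begin{enumerate}
\item[(i)] $\epsilon$-PP implies $\epsilon''$-MI PP.
\item[(ii)] If $\Theta=\cP(\cX^{n\times k})$, then $\eta$-MI PP implies $(\epsilon',\sqrt{2\eta})$-PP for all $\eta,\epsilon'\ge0$. In particular, this holds for $\eta=\epsilon''$.
\item[(iii)] $(\epsilon,\delta)$-PP implies $\epsilon^\star$-MI PP in each of the following cases:
\begin{enumerate}
\item[1)] $N<\infty$, with $\epsilon^\star=\delta'\log(N^2/\delta')$;
\item[2)] the densities above exist, with $\epsilon^\star=\delta'\big\{\big(\varphi(R)-1\big)\wedge\log\Gamma\big\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{proof:main}. It first shows that PP keeps the joint law of the secret and the output within TV distance $\delta'$ of independence. Lemma~\ref{lem:main} turns this into Part (iii), and Part (i) is the case $\delta=0$ of its likelihood-ratio bound. Part (ii) is a direct computation.

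\subsection{Comparison with the Original Constants}

Parts (i) and (ii) are as in \cite[Theorem~1]{NG}. For Case 1) of Part (iii), the value given there is
\[
2\mathsf{h}_b(\delta')+2\delta'\log\Big(\big|\supp\big(M(X)\big)\big|\wedge\big(\max_{g\in\cG}|\mathrm{Im}(g)|+1\big)\Big).
\]
Ours is no larger, since $\delta'\log(1/\delta')\le\mathsf{h}_b(\delta')$. For Case 2), the value given there is
\begin{equation}\label{eq:printed}
\delta'\left\{\kappa\,\sup\left(\frac{\log\alpha_{a,b,c}^{-1}}{1-\alpha_{a,b,c}}-\beta_{a,b,c}\right)\wedge\log\Gamma\right\},\qquad\text{with }\kappa=\tfrac12 .
\end{equation}
The fraction in \eqref{eq:printed} equals $\varphi(\alpha_{a,b,c}^{-1})$, and $\beta_{a,b,c}\le1$ because both conditional densities integrate to one. The supremum is therefore at least $\varphi(R)-1$, so Theorem~\ref{thm:main} implies \eqref{eq:printed} with $\kappa=1$. No smaller $\kappa$ works.

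\begin{proposition}[Optimality of the likelihood-ratio term]\label{prop:sharp}
For every $R>1$, the quantity $\varphi(R)-1$ in Theorem~\ref{thm:main} cannot be replaced by a smaller number depending only on $R$. For every $\kappa<1$, some $(\epsilon,\delta)$-PP mechanism has mutual information exceeding \eqref{eq:printed}.
\end{proposition}

The proof, in Section~\ref{proof:sharp}, evaluates the mutual information of randomized response on a large alphabet.

\begin{remark}[The factor $1/2$]
The term in \eqref{eq:printed} is taken from \cite[Theorem~1]{Sason}, where total variation means $2\sup_\cA|P(\cA)-Q(\cA)|$. With the normalization of \cite{NG}, the factor $1/2$ cancels. The printed value does hold for binary secrets. In that case the integrand in \eqref{eq:joint} below vanishes on the event $\{a=b\}$, which has probability at least $1/2$, so our proof applies with $\delta'/2$ in place of $\delta'$.
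\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

We need two properties of $\varphi$. First, $\log t\le t-1$ gives
\begin{equation}\label{eq:phi}
\varphi(t)\ge t\quad(0\le t\le1),\qquad\qquad \varphi(t)=\log t+\frac{\log t}{t-1}\le\log t+1\quad(t\ge1).
\end{equation}
Second, $s\mapsto\varphi(e^s)=\frac s2+\frac s2\coth\frac s2$ is convex, because $(x\coth x)''=2(x\coth x-1)/\sinh^2x\ge0$. It tends to $0$ as $s\to-\infty$, so it is also nondecreasing.

\begin{lemma}[Mutual information from TV distance]\label{lem:main}
Let $(U,Y)$ have joint law $P(da,dy)=\pi(da)P_a(dy)$, and let $Q=\pi\otimes\nu$ be the product of its marginals. Suppose that $\|P-Q\|_\tv\le\tau$, where $0<\tau\le1$. Then, for finite $N,R,\Gamma$,
\begin{enumerate}
\item[(a)] $\sI(U;Y)\le\tau\log(N^2/\tau)$, if $U$ or $Y$ takes at most $N$ values;
\item[(b)] $\sI(U;Y)\le\tau\big(\varphi(R)-1\big)$, if $P_a\le RP_b$ for $\pi\otimes\pi$-almost every $(a,b)$;
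\item[(c)] $\sI(U;Y)\le\tau\log\Gamma$, if almost every $P_a$ has a density $p_a$ on a common measure space $(\cS,\mu)$, with $\sup_\cS p_a\le\Gamma\inf_\cS p_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we will see that $L=dP/dQ$ exists and is bounded. Let $\sigma=P-Q=(L-1)Q$. Then
\begin{equation}\label{eq:identity}
\sI(U;Y)=\int L\log L\,dQ=\int\varphi(L)\,d\sigma .
\end{equation}
Since $P$ and $Q$ have the same marginals, any bounded function of $a$ alone, or of $y$ alone, has zero integral against $\sigma$. Also, $\sigma$ is positive on $\{L>1\}$, where its mass is $\|P-Q\|_\tv$, and negative on $\{L<1\}$. Hence, for bounded $F$ and $K\ge0$,
\begin{equation}\label{eq:key}
F\le K\ \text{on }\{L>1\}\quad\text{and}\quad F\ge0\ \text{on }\{L<1\}\qquad\Longrightarrow\qquad\int F\,d\sigma\le\tau K .
\end{equation}
It remains to choose $F$.

\medskip
\noindent\underline{Part (a):} By symmetry, assume that $U$ takes at most $N$ values. From $P(\{a\}\times\cA)\le\nu(\cA)$ we get $L(a,y)\le1/\pi(\{a\})$, and so $\int L\,d\sigma=\int L\,dP-1\le N-1$. Put $T=N/\tau\ge1$ and take
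\[
F=\varphi(L)-L/T .
\]
By \eqref{eq:phi}, $F\ge0$ on $\{L<1\}$, and $F\le\log L+1-L/T\le\log T$ on $\{L>1\}$. Thus \eqref{eq:identity} and \eqref{eq:key} give
\[
\sI(U;Y)\le\tau\log T+\frac{N-1}{T}=\tau\Big(\log\frac N\tau+1-\frac1N\Big)\le\tau\log\frac{N^2}{\tau}.
\]

\medskip
\noindent\underline{Part (b):} Averaging over $b$ gives $P_a\le R\nu$, so $L$ exists and is bounded. The hypothesis says that $L(a,y)\le RL(b,y)$ for almost every $(a,b,y)$. Hence $r(y)=\essinf_{b\sim\pi}L(b,y)$ satisfies $r\le L\le Rr$ almost everywhere. Since $L(\cdot,y)$ has mean one, $1/R\le r\le1$. Take
\[
F=\varphi(L)-\varphi(r).
\]
The increments of the convex function $s\mapsto\varphi(e^s)$ over intervals of length $\log R$ are nondecreasing. As $\varphi$ is monotone and $\log r\le0$, it follows that
\[
0\le F\le\varphi(Rr)-\varphi(r)\le\varphi(R)-\varphi(1).
\]
The term $\varphi(r)$ depends on $y$ alone, so $\int F\,d\sigma=\sI(U;Y)$. Now apply \eqref{eq:key}.

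\medskip
\noindent\underline{Part (c):} The hypothesis forces $0<\mu(\cS)<\infty$, so rescale to $\mu(\cS)=1$. Then $p_a$, its essential infimum $\ell(a)$, and the density $\bar p$ of $\nu$ all lie in $[1/\Gamma,\Gamma]$, and $L(a,y)=p_a(y)/\bar p(y)$. Take
\[
F=\log\frac{p_a(y)}{\ell(a)}=\log L+\log\bar p(y)-\log\ell(a),
\]
so that $0\le F\le\log\Gamma$ almost everywhere. The last two terms have zero integral against $\sigma$, and $\int\log L\,dQ\le\int(L-1)\,dQ=0$. By \eqref{eq:key},
\[
\tau\log\Gamma\ \ge\ \int\log L\,d\sigma=\sI(U;Y)-\int\log L\,dQ\ \ge\ \sI(U;Y).\qedhere
\]
\end{proof}

We now deduce the theorem.

\medskip
\noindent\underline{Part (iii):} Fix $P_X\in\Theta$ and $g\sim w$. Let $(U,Y)$ have the law of $\big(g(X),M(X)\big)$ given $w(X)=c$, so that $P_a=P_{a,c}$. It suffices to bound $\sI(U;Y)$ for almost every $c$ and then average.

For a measurable $\cA$, put $\Delta=P_a(\cA)-P_b(\cA)$. Add \eqref{eq:pp} for $(a,b,\cA)$ to \eqref{eq:pp} for $(b,a,\cY\setminus\cA)$. This gives $1+\Delta\le e^\epsilon(1-\Delta)+2\delta$, that is, $\Delta\le\delta'$. Consequently, for any measurable set $\cC$ with sections $\cC_a=\{y:(a,y)\in\cC\}$,
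\begin{equation}\label{eq:joint}
P(\cC)-Q(\cC)=\iint\big[P_a(\cC_a)-P_b(\cC_a)\big]\,\pi(da)\,\pi(db)\le\delta'.
\end{equation}
So Lemma~\ref{lem:main} applies with $\tau=\delta'$. Its Part (a) gives Case 1). Its Parts (b) and (c) give the two terms of Case 2), where we use that $u_{a,c}/\ell_{a,c}=\sup_yf(y|a,c)/\inf_yf(y|a,c)$. There is nothing to prove for an infinite term.

\medskip
\noindent\underline{Part (i):} When $\delta=0$, we have $\delta'=\tanh(\epsilon/2)\le1\wedge\frac\epsilon2$, and \eqref{eq:pp} reads $P_a\le e^\epsilon P_b$. By \eqref{eq:joint}, Lemma~\ref{lem:main}(b), and \eqref{eq:phi},
\[
\sI(U;Y)\le\delta'\big(\varphi(e^\epsilon)-1\big)\le\delta'\epsilon\le\epsilon''.
\]

\medskip
\noindent\underline{Part (ii):} Fix $g\sim w$, and let $x,x'$ be databases with $w(x)=w(x')$ and $g(x)\ne g(x')$. The laws of $M(x)$ and $M(x')$ have densities $1+s$ and $1-s$ with respect to their average $\nu$, where $|s|\le1$. Their TV distance is $\int|s|\,d\nu$. The uniform prior on $\{x,x'\}$ belongs to $\Theta$. Under it, $w(X)$ is constant and $g(X)$ determines $X$, so
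\[
\eta\ge\sI\big(X;M(X)\big)=\int\frac{(1+s)\log(1+s)+(1-s)\log(1-s)}{2}\,d\nu\ge\frac12\int s^2\,d\nu\ge\frac12\Big(\int|s|\,d\nu\Big)^2 .
\]
The middle inequality holds because the integrand, as a function of $s$, vanishes at $0$ together with its derivative and has second derivative $1/(1-s^2)\ge1$.

Thus $\mathbb{P}\big(M(x)\in\cA\big)\le\mathbb{P}\big(M(x')\in\cA\big)+\sqrt{2\eta}$ for all $\cA$. Given any prior and $a\neq b$, average $x$ over the conditional law of $X$ given $\{g=a,w=c\}$, and $x'$ over its conditional law given $\{g=b,w=c\}$. This yields \eqref{eq:pp} with parameters $(0,\sqrt{2\eta})$, and hence with $(\epsilon',\sqrt{2\eta})$. The case $a=b$ is trivial.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{proof:sharp}

Fix $R>1$ and an integer $m\ge2$, and put $d=(R-1)/(m+R-1)$. Let $\Theta$ consist of the uniform law on $\{1,\ldots,m\}$, let $g(x)=x$, and let $w$ be constant. Consider the randomized response mechanism
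\[
f(y|a)=\frac{1-d}{m}+d\,\mathbf{1}\{y=a\},\qquad a,y\in\{1,\ldots,m\}.
\]
These are densities with respect to counting measure. For Lebesgue densities, spread each symbol uniformly over a unit interval and let $w$ be an independent uniform coordinate of the database. None of the values below changes.

Distinct rows have $\alpha^{-1}=1+md/(1-d)=R$ and $\beta=1/R$, and their TV distance is $d$. The mechanism is therefore $(\epsilon,d)$-PP for every $\epsilon>0$, and the supremum in \eqref{eq:printed} equals $\varphi(R)-1/R$. The ratio $L$ equals $(1-d)R$ on the diagonal, which has probability $dR/(R-1)$, and equals $1-d$ elsewhere. Hence
\[
\sI\big(g(X);M(X)\big|w(X)\big)=d\,\varphi(R)+\log(1-d).
\]
As $\epsilon\to0$ we have $\delta'\to d$, and as $m\to\infty$ we have $d\to0$. Taking these limits in turn, the mutual information divided by $\delta'$ tends to $\varphi(R)-1$. This proves the first claim. For the second, note that $\varphi(R)-1>\kappa\big(\varphi(R)-1/R\big)$ when $\kappa<1$ and $R$ is large.

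For an explicit violation with $\kappa=1/2$, take $R=10$, $m=81$, $\delta=d=0.1$, and $\epsilon=0.01$. The mutual information is $\frac19\log10+\log0.9>0.150$, whereas \eqref{eq:printed} is less than $0.1046\times1.23<0.129$.\hfill$\square$

\section{Concluding Remarks and Future Directions}\label{sec:conclusion}

Every conversion from PP to MI PP in Theorem~\ref{thm:main} follows from the identity \eqref{eq:identity} and the elementary bound \eqref{eq:key}. The same argument corrects the likelihood-ratio term and gives its optimal constant. We make no optimality claim for the other constants.

Two questions remain. The first is to find the exact maximum of the mutual information for prescribed $\delta'$ and $R$, since our extremal example requires $\delta'\to0$. The second concerns other $f$-informations. The identity \eqref{eq:identity} holds for them with $\varphi(t)$ replaced by $f(t)/(t-1)$, and it would be useful to know when the resulting bounds are sharp.

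\end{document}
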